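\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\uinf}{u_{\inf}}
\newcommand{\usup}{u_{\sup}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{The Space Complexity of Repeated Games with Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much a player must remember in order to play a finite
zero-sum repeated game with signals $\eps$-optimally for the limit-average
payoff. In the Big Match, $O(\log\log T)$ bits are known to suffice for the
first $T$ rounds. We show that when the state is hidden, the worst case is
exponentially larger for public signals and doubly exponentially larger for
private signals.

For games with $K$ states, public signals and observed rewards, the space
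needed is $\Theta(K\log T)$. If instead one of the players is fully
informed, it is $\Theta(\log T)$. For private signals it is $\Theta(T)$:
there is a finite game of value $1/2$ in which every strategy using $o(T)$
space guarantees almost nothing. Every constructible rate between $\log T$
and $T$ is also the space complexity of some finite game. The lower bounds
hold for strategies with private randomized memory and a free clock.
Finally, we give a finite game of value close to $1$ in which no computable
strategy guarantees noticeably more than $0$.
\end{abstract}

\tableofcontents

\section{Introduction}

A strategy in an infinitely repeated game may consult the entire past. A
basic question about the complexity of strategies is how much of the past a
good strategy really needs. Hansen, Ibsen-Jensen and Kouck\'y~\cite{HIK}
made the question quantitative by asking for the number of bits stored during
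the first $T$ rounds, as a function of $T$. Storing everything takes $O(T)$
bits. They showed that $O(\log\log T)$ bits suffice in the Big Match and in
all repeated games with absorbing states, by letting the player act on a
sparse random sample of the play. We ask whether such compression is possible
in every finite game.

\head{Game classes.}
We work in the general model of zero-sum repeated games of Mertens, Sorin and
Zamir~\cite{MSZ}. The actions of two players drive a finite Markov chain, and
after each round each player receives a signal. Stochastic games, partially
observable Markov decision processes and repeated games with incomplete
information are special cases. The model is usually divided according to who
knows what. The players may both see the state, they may share a \emph{public}
signal, one of them may be \emph{fully informed}, or each may have a
\emph{private} signal.

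\head{Earlier work on perfect observation.}
The classical strategies of Blackwell and Ferguson~\cite{BF} and of Mertens
and Neyman~\cite{MN} use $O(\log T)$ space. After~\cite{HIK}, Hansen,
Ibsen-Jensen and Neyman showed that a clock and a constant number of private
bits suffice in absorbing games~\cite{HIN21,HIN23}. They also showed that all
stochastic games have uniform $\eps$-optimal strategies using $O(\log\log T)$
space~\cite{HIN25}. The lower bounds in these papers restrict the strategy, by
requiring deterministic updates, public memory, bounded patience or the
absence of a clock.

\head{Earlier work on games with signals.}
With a single player, finite memory suffices for the $\liminf$
average~\cite{CSZ}. With two players, bounds on finite memory are known for
qualitative objectives~\cite{BGG,CD}, and algorithms are known when a memory
bound is given in advance~\cite{BIT}. Games with public signals have a value
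for each Borel payoff~\cite{GRSVZ}. However, their discounted values need not
converge~\cite{Zil}, so the approach of~\cite{MN,HIN25} does not apply to
them. We are not aware of earlier asymptotic space bounds for these classes,
apart from the trivial $O(T)$.

\subsection{Our results}

The following table gives the worst-case space for a fixed small $\eps$, in
games with $K$ states and observed rewards.
\begin{center}
\begin{tabular}{lll}
Information & Space & Reference\\\hline
perfect observation, absorbing games & $O(\log\log T)$ & \cite{HIK}\\
public signals & $\Theta(K\log T)$ & Theorems~\ref{t:upper} and \ref{t:public}\\
one player fully informed ($K$ fixed) & $\Theta(\log T)$ &
  Theorems~\ref{t:upper} and \ref{t:informed}\\
private signals & $\Theta(T)$ & Theorem~\ref{t:private}
\end{tabular}
\end{center}
A game with signals need not have a value. We therefore measure optimality
against the most that Player~1 can guarantee with unlimited memory. Precise
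definitions are in Section~\ref{s:def}.

\head{Upper bounds on space usage.}
Our first theorem makes no assumption on the transitions.

\begin{theorem}\label{t:upper}
Let $G$ be a game with $K$ states and let $0<\eps<1$. Player~1 has an
$\eps$-optimal strategy and an $\eps$-supremum-optimal strategy that need no
clock and always use at most the following space in the first $T\ge4$ rounds.
\begin{enumerate}
\item[(a)] $O(K\log(KT/\eps))$, if rewards are observed and either signals
are public or Player~1 is fully informed.
\item[(b)] $O_\eps(K\log(KT)\log\log T)$, in the same two cases without
observed rewards.
\item[(c)] $O_\eps(K\log T)$, if rewards are observed and Player~2 is fully
informed.
\end{enumerate}
\end{theorem}

\head{Lower bounds on space usage.}
All our lower bounds allow a clock, private memory and arbitrary
probabilities, and they hold for the $\limsup$ payoff. The first one matches
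part~(a) in both $K$ and $T$.

\begin{theorem}\label{t:public}
For each $k\ge1$ there is a game $G_k$ with $4k+6$ states, public signals,
observed rewards and value $\frac12$, such that the following holds. For every
$\gamma>0$ there is $c>0$ such that, for all $k$ and all
$T\ge T_0(k,\gamma)$, a strategy using space $ck\log T$ in the first $T$
rounds with probability $1-\delta$ guarantees at most
$\frac14+\gamma+\delta$ in $G_k$.
\end{theorem}

Even a player who sees the state may need logarithmic space.

\begin{theorem}\label{t:informed}
There are $c,\eps_0>0$ and a game of value $\frac12$, with observed rewards
and Player~1 fully informed, such that the following holds for all large $T$.
A strategy using space $c\log T$ in the first $T$ rounds with probability
$1-\delta$ guarantees at most $\frac12-\eps_0+\delta$.
\end{theorem}

\head{Private signals need linear space.}
Call an unbounded non-decreasing function $s$ \emph{constructible} if
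$s(2T)=O(s(T))$ and some deterministic multi-tape Turing machine, started on
blank tapes, visits $\Theta(s(T))$ cells in its first $T$ steps. Examples are
$T$, the powers $T^\alpha$ for rational $0<\alpha<1$, and $(\log T)^j$ for
integers $j\ge1$.

\begin{theorem}\label{t:private}
Let $s$ be constructible and $0<\eta<\frac12$. There are $c>0$ and a finite
game of value $\frac12$, with observed actions and rewards, such that:
\begin{enumerate}
\item Player~1 has a pure optimal strategy that needs no clock and always uses
space $O(s(T))$.
\item For all large $T$, a strategy using space $c\,s(T)$ in the first $T$
rounds with probability $1-\delta$ guarantees at most $\eta+\delta$.
\end{enumerate}
\end{theorem}

With $s(T)=T$ we get a finite game in which storing the whole history is
optimal up to a constant factor. The other choices of $s$ give a space
hierarchy for finite games.

\head{Automata versus Turing machines.}
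The $\eps$-optimal Big Match strategy of~\cite{HIK} can be run on a Turing
machine. With private signals this can fail, whatever resources the machine
has.

\begin{theorem}\label{t:tm}
For each $0<\eta<\frac12$ there is a finite game with observed actions and
rewards, rational transition probabilities and value $1-\eta$, in which
Player~1 has an optimal strategy, but every strategy implemented by a
probabilistic Turing machine guarantees at most $\eta$.
\end{theorem}

It was known that a computable strategy may have no computable best response
(see~\cite{DS}). In that setting the computation is carried out by the
opponent. In Theorem~\ref{t:tm} it is enforced by the finite game.

\head{What remains open.}
The strategies of Theorem~\ref{t:upper} are non-uniform, and we do not know
whether computable ones exist. We also do not know whether the factor
$\log\log T$ in~(b) is needed, or whether~(c) extends to unobserved rewards.
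Our lower bound for one-sided games concerns the informed player only.

\subsection{Our techniques}

\head{Promises and positional determinacy.}
Rounding the belief about the state is the easy part of the upper bound. The
belief alone is not enough, as the Big Match shows. We add one number, a
promise about the final payoff, using a discretized form of the auxiliary game
from Martin's determinacy proof~\cite{Mar,MS}. Resets similar to the
breakpoints of Miyano and Hayashi~\cite{MH} make it a co-B\"uchi or B\"uchi
game, whose winner needs no further memory. Unobserved rewards are handled by
sampling, as in~\cite{HIK}.

\head{Weak signals.}
By waiting $m$ rounds, Player~2 can weaken a signal to bias $2^{-m}$. This
confronts Player~1 with the \emph{coin problem} from data streaming.
Logarithmic lower bounds and direct sum theorems for that problem are due to
Braverman, Garg and Woodruff~\cite{BGW}; see also~\cite{BGZ}. We need a version
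with $k$ coins and arbitrarily small advantage, and we prove it directly. The
use of information conditioned on earlier memory states comes from~\cite{BGW}.

\head{The players as storage.}
A finite game can maintain unbounded stacks by handing the entries to the two
players in turn. Each entry carries a one-time authentication tag~\cite{WC},
whose key is deposited with the other player. The first player to return a
wrong entry is very likely to be caught. Feige and Shamir~\cite{FS} used
competing provers as storage for a finite-state verifier, and Gensbittel,
P\c{e}ski and Renault~\cite{GPR} used chains of alternating reports to separate
information structures. Our version runs in real time and preserves guarantees
exactly.

\section{Definitions}\label{s:def}

\paragraph{Repeated games with signals.}
We write $\Delta(X)$ for the set of distributions on $X$. A \emph{game} has a
set of $K$ states with a given initial state, finite action sets $A,B$ and
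finite signal sets $C,D$. In round $t$, in state $k_t$, the players
simultaneously choose $a_t\in A$ and $b_t\in B$. The triple $(k_t,a_t,b_t)$
determines a reward $r_t\in[0,1]$ for Player~1 and a distribution from which
$(k_{t+1},c_t,d_t)$ is drawn. Player~1 is told $c_t$ and Player~2 is told
$d_t$. A player's signal always includes his own action.

Rewards (or actions) are \emph{observed} if they can be read from each
player's signal. Signals are \emph{public} if $c_t=d_t$. Player~1 is
\emph{fully informed} if $c_t=(a_t,k_{t+1},d_t)$, and Player~2 is fully
informed if $d_t=(b_t,k_{t+1},c_t)$.

\paragraph{Strategies and values.}
Strategies are maps $\sigma:C^*\to\Delta(A)$ and $\tau:D^*\to\Delta(B)$. By
Kuhn's theorem, further private randomness gives no additional power. Let
$\bar r_t=\frac1t\sum_{i\le t}r_i$, and put
\[
\uinf(\sigma,\tau)=\E[\liminf_t\bar r_t],\qquad
\usup(\sigma,\tau)=\E[\limsup_t\bar r_t].
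\]
For $u\in\{\uinf,\usup\}$, the strategy $\sigma$ \emph{guarantees}
$\inf_\tau u(\sigma,\tau)$. The supremum of this over $\sigma$ is the
\emph{lower value}. A strategy within $\eps$ of the lower value is
\emph{$\eps$-optimal} if $u=\uinf$, and \emph{$\eps$-supremum-optimal} if
$u=\usup$. The game has \emph{value} $v$ if
$\sup_\sigma\inf_\tau\uinf=\inf_\tau\sup_\sigma\usup=v$. The upper bounds on
guarantees in Theorems~\ref{t:public}--\ref{t:tm} refer to $\usup$, and so
hold for $\uinf$ as well.

\paragraph{Memory and space usage.}
A memory-based strategy has a memory state $m_t\in\mathbb N$ at the start of
round $t$. It draws $a_t$ from a distribution depending on $m_t$, and
$m_{t+1}$ from a distribution depending on $(m_t,c_t)$. If it has a
\emph{clock}, both may also depend on $t$. Player~2 does not see $m_t$. The
strategy \emph{uses space $S$ in the first $T$ rounds with probability
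$1-\delta$} if $\Pr[m_t<2^S\text{ for all }t\le T]\ge1-\delta$ against every
$\tau$.

\section{Logarithmic space strategies for public and one-sided signals}

We prove Theorem~\ref{t:upper} for $\uinf$ and give the changes for $\usup$ in
square brackets. Let
\[
L=\lceil14/\eps\rceil,\qquad Y=\{0,\tfrac1L,\dots,1\},\qquad
\xi_t=\frac1{Lt^2},
\]
so that $\sum_{t\ge2}\xi_t<1/L$.

\paragraph{Intuitive description of the strategy and proof.}
We first replace the average reward by a score that is a function of an
enlarged state. Player~1 stores a rounded belief about this state, together
with a promise. In each round he divides the promise among the possible
signals, so that it barely decreases in expectation whatever Player~2 does. In
the long run the scores must justify the promise. Whether he can keep this up
is a game of perfect information, and a positional winning strategy in that
game is a small space strategy in $G$.

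\subsection{Scores}

A \emph{scoring scheme} consists of finite sets $Z_t$, an initial $z_1\in Z_1$,
a rule that draws $z_{t+1}\in Z_{t+1}$ from a distribution depending on
$(t,z_t,r_t)$, and scores $y_t\in Y$ determined by $(t,z_t)$. It has
\emph{error} $e$ if $\limsup_t|y_t-\bar r_t|\le e$ almost surely for every
reward process, including those where $r_t$ depends on $z_1,\dots,z_t$.

\begin{lemma}\label{l:score}
There is a deterministic scheme with $|Z_t|\le Lt$ and error $2/L$. There is a
randomized scheme with $|Z_t|=O(L^3\log\log(t+3))$ and error $5/L$.
\end{lemma}

\begin{proof}
For the first, take $z_t=\sum_{i<t}\lfloor Lr_i\rfloor$ and
$y_t=\lfloor z_t/t\rfloor/L$.

For the second, let epoch $j\ge0$ consist of the rounds $2^j\le t<2^{j+1}$, and
let $n_j=\min\{2^j,\lceil8L^2\ln(j+2)\rceil\}$. Mark round $t$ of epoch $j$
with probability $r_tn_j/2^j$. For $2^j\le t\le2^{j+1}$, let $N_t$ count the
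marked rounds of epoch $j$ before $t$, capped at $2n_j$. Let $y_1=0$, and
obtain $y_t$ by rounding
\[
\min\{1,\;(2^j/t)(y_{2^j}+N_t/n_j)\}
\]
down to $Y$. During epoch $j$ we store $z_t=(y_{2^j},N_t)$.

Put $R_t=\sum_{i<t}r_i$. By Lemma~\ref{l:tail} and the Borel--Cantelli lemma,
almost surely all large epochs satisfy
$|N_t/n_j-(R_t-R_{2^j})/2^j|\le1/L$ throughout. In such an epoch the errors
$e_t=|y_t-R_t/t|$ satisfy $e_t\le(2^j/t)(e_{2^j}+1/L)+1/L$. Taking $t=2^{j+1}$
gives $\limsup_je_{2^j}\le3/L$. Hence $\limsup_te_t\le5/L$.
\end{proof}

Attaching a scheme to $G$ gives an instance of the following. A \emph{layered
game} has a finite state set $S_t$ for each round, an initial state, and a
score in $Y$ for each state. The pair $(s_{t+1},d_t)$ is drawn from a
distribution depending on $(t,s_t,a_t,b_t)$. Player~2 sees $d_t$, which
includes $b_t$. In a \emph{public} layered game $d_t$ also includes $a_t$ and
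is all that Player~1 sees. In an \emph{informed} layered game Player~1 sees
everything. Writing $y_t$ for the score of $s_t$, the payoff is
$y_*=\liminf_ty_t$ [$y_*=\limsup_ty_t$].

\subsection{The promise game}

Fix a layered game of either kind. We extend its state by a \emph{record}
$\mu_t\in Y$, which may be \emph{reset} in some rounds. Let $\mu_1=y_1$. If
there is a reset in round $t$ then $\mu_{t+1}=y_{t+1}$. Otherwise
$\mu_{t+1}=\min\{\mu_t,y_{t+1}\}$ [$\max\{\mu_t,y_{t+1}\}$]. Write
$\hat s_t=(s_t,\mu_t)$ and $\hat S_t=S_t\times Y$.

A \emph{prescription} for round $t$ is a map $x:\hat S_t\to\Delta(A)$. In a
public game it must be constant. To \emph{round} a distribution on $\hat S_t$,
round its entries down to multiples of $\xi_t/|\hat S_t|$ and add the missing
mass to one point of the original support. This moves the distribution by at
most $\xi_t$ in total variation.

The \emph{promise game} is played by Prover and Refuter. A position is a triple
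$(t,p,w)$, where $p$ is a rounded distribution on $\hat S_t$ and the
\emph{promise} $w\in[0,1]$ is a multiple of $\xi_t$. The position is
\emph{covered} if $w\le\E_p[\mu]$. There is a reset exactly at the uncovered
[covered] positions. From $(t,p,w)$ play proceeds as follows.
\begin{enumerate}
\item Prover chooses a prescription $x$ and a map $\varphi$ from $D$ to the
promises for round $t+1$, such that
\begin{equation}\label{e:legal}
\sum_d\Pr[d\mid p,x,b]\,\varphi(d)\ge w-\xi_{t+1}\qquad\text{for all }b\in B.
\end{equation}
Here $\hat s_t$ is drawn from $p$, the action $a_t$ from $x(\hat s_t)$, and
$b_t=b$.
\item Refuter chooses $d\in D$. Let $p'$ be the conditional distribution of
$\hat s_{t+1}$ given $d$, where $b$ is the action included in $d$. If $d$ has
probability zero, let $p'$ be a fixed point mass. The next position consists of
$t+1$, the rounding of $p'$, and $\varphi(d)$.
\end{enumerate}
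Prover wins if there are finitely [infinitely] many resets.

Prover can always move, by taking $\varphi\equiv1$. He wins from every position
with $w=0$, by always taking $\varphi\equiv0$. We identify two moves at a
position if they lead to the same next position for each $d$. The game graph is
then countable and finitely branching. By Theorem~\ref{t:det}, from each
position one of the players has a positional winning strategy. Let $p_1$ be the
point mass on $\hat s_1$.

\paragraph{Rounded runs.}
Let $h_t=(d_1,\dots,d_{t-1})$. We will build a play of the promise game
alongside a run of the layered game. Its position $(t,p_t,w_t)$ and
prescription $x_t$ will be functions of $h_t$, and Refuter's answer will be
$d_t$. The promise play may be abandoned at some point, after which there are
no resets.

In the \emph{rounded run} we add one step to each round, as long as the promise
play lasts. After $d_t$ and $\hat s_{t+1}$ are drawn, we pass $\hat s_{t+1}$
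through an optimal coupling of $p'$ with its rounding $p_{t+1}$. We will always
ensure that, in the rounded run,
\begin{equation}\label{e:presc}
x_t(\hat s)\text{ is the conditional distribution of $a_t$ given $h_t$ and }
\hat s_t=\hat s .
\end{equation}
Given $h_t$, the action $b_t$ is independent of $(\hat s_t,a_t)$. So by
induction $p_t$ is \emph{exactly} the conditional distribution of $\hat s_t$
given $h_t$ in the rounded run. Moreover, the added step in round $t$ changes
the state with probability at most $\xi_{t+1}$. The rounded run and the
ordinary run agree until the first change. Hence their expected payoffs differ
by at most $1/L$.

\begin{lemma}\label{l:limit}
In a rounded run let $f=\E[y_*\mid d_1,d_2,\dots]$. Almost surely, if the
promise play is infinite and won by Prover then $\liminf_tw_t\le f$, and if it
is infinite and won by Refuter then $\limsup_tw_t\ge f$.
\end{lemma}

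\begin{proof}
With finitely many resets, $\mu_t$ converges to the infimum [supremum] of a
tail of the scores. With infinitely many resets, $\mu_t$ is the minimum
[maximum] over a window whose left end tends to infinity. Thus, for both
evaluations, $\limsup_t\mu_t\le y_*$ if Prover wins and
$\liminf_t\mu_t\ge y_*$ if Refuter wins.

Both events are determined by $d_1,d_2,\dots$, and on them
$\E_{p_t}[\mu]=\E[\mu_t\mid h_t]$. Lemma~\ref{l:fatou} therefore gives
$\limsup_t\E_{p_t}[\mu]\le f$ on the first event and
$\liminf_t\E_{p_t}[\mu]\ge f$ on the second. To finish, note that a play won by
Prover has infinitely many covered positions, and a play won by Refuter has
infinitely many uncovered ones.
\end{proof}

\subsection{A win for Prover gives a good strategy}

\begin{lemma}\label{l:sound}
If Prover wins from $(1,p_1,w_1)$, then Player~1 can guarantee $w_1-2/L$ in the
layered game. His memory need only hold the current position and, in the
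informed case, $\hat s_t$.
\end{lemma}

\begin{proof}
Fix a positional winning strategy for Prover. If it chooses $(x,\varphi)$ at
the current position, Player~1 draws his action from $x(\hat s_t)$. In the
public case this does not require knowing $\hat s_t$. He then updates the
position, using $d_t$ as Refuter's answer. So~\eqref{e:presc} holds and Prover
wins every resulting play.

Consider the rounded run against any $\tau$. By~\eqref{e:legal}, the process
$w_t+\sum_{i=2}^t\xi_i$ is a bounded submartingale. Hence $w_t$ converges
almost surely to some $w_\infty$ with $\E[w_\infty]\ge w_1-1/L$. By
Lemma~\ref{l:limit}, $\E[y_*]=\E[f]\ge w_1-1/L$. Passing to the ordinary run
costs at most $1/L$.
\end{proof}

\subsection{A win for Refuter means a low value}

The next argument is Martin's~\cite{Mar}, adapted to discrete promises.

\begin{lemma}\label{l:complete}
If the layered game has lower value $v$, then Prover wins from $(1,p_1,w_1)$
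for some $w_1\ge v-2/L$.
\end{lemma}

\begin{proof}
We show that if Refuter wins from $(1,p_1,w)$ then $v\le w+1/L$. The lemma
follows by taking the largest initial promise from which Prover wins.

Fix a winning strategy for Refuter and any strategy $\sigma$ for Player~1. By
induction on $t$ we define a pure strategy $\tau$, the rounded run, and a
promise play that follows Refuter's strategy, starting with $w_1=w$. Suppose
$h_t$ has been assigned the position $(t,p_t,w_t)$. Define $x_t$
by~\eqref{e:presc}. Let $D_0$ be the set of Refuter's answers to legal moves of
the form $(x_t,\varphi)$. For $d\in D_0$, let $\psi(d)$ be the least value of
$\varphi(d)$ among those moves that he answers by $d$. For $d\notin D_0$ let
$\psi(d)=1$.

Refuter never moves to a position with promise $0$, so $\psi\ge\xi_{t+1}$ on
$D_0$. Let $\varphi^*=\psi-\xi_{t+1}$ on $D_0$ and $\varphi^*=1$ elsewhere. The
move $(x_t,\varphi^*)$ is not legal, since Refuter's answer to it would
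contradict the minimality of $\psi$. So some $b$ violates~\eqref{e:legal} for
$\varphi^*$, and therefore
\[
\sum_d\Pr[d\mid p_t,x_t,b]\,\psi(d)<w_t .
\]
Let $\tau$ play this $b$. If $d_t\in D_0$, extend the promise play by a move
attaining $\psi(d_t)$ and by the answer $d_t$. Otherwise abandon the promise
play, set $w_i=1$ for all $i>t$, and let $\tau$ continue arbitrarily. In both
cases $w_{t+1}=\psi(d_t)$.

Thus $w_t$ is a bounded supermartingale. Its limit is almost surely at least
$f$. This is trivial if the promise play is abandoned, and otherwise it follows
from Lemma~\ref{l:limit}. Hence $\E[y_*]\le w$ in the rounded run, and
$\E[y_*]\le w+1/L$ in the ordinary run.
\end{proof}

\subsection{Space usage of the strategy}

\begin{proof}[Proof of Theorem~\ref{t:upper}(a) and (b)]
Attach to $G$ the deterministic scheme of Lemma~\ref{l:score} for~(a), and the
randomized one for~(b). This gives a layered game with $s_t=(k_t,z_t)$. A fully
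informed Player~1 can generate $z_t$ himself, so in both cases the strategy of
Lemma~\ref{l:sound} can be played in $G$. Moving to the layered game loses at
most $5/L$, Lemmas~\ref{l:sound} and~\ref{l:complete} lose $4/L$ together, and
moving back loses $5/L$. The total is at most $\eps$.

The promise, the state $\hat s_t$ and each entry of $p_t$ take $(KLt)^{O(1)}$
values. In~(a), the signal determines the reward, and rounding does not enlarge
supports. So by induction all points in the support of $p_t$ have the same $z$
and $\mu$, and $p_t$ is described by these two values and $K$ entries. In~(b),
$p_t$ has $O(KL^4\log\log(t+3))$ entries. Numbering the memory states in order
of increasing $t$ gives the stated bounds. No clock is needed, as $t$ is part
of the position.
\end{proof}

\subsection{Playing against a fully informed opponent}

Player~1 can now no longer compute a belief, because it would depend on
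Player~2's strategy. He instead stores a bounded number of promises for each
state.

\begin{proof}[Proof of Theorem~\ref{t:upper}(c)]
Let $v$ be the lower value of $G$ and fix $\sigma$ guaranteeing $v-1/L$. We use
the deterministic scheme, so $z_t$ and $y_t$ are functions of Player~1's
history. A history $\omega\in D^*$ of Player~2 determines the current state and
Player~1's history. Call $\omega$ \emph{feasible} if it has positive
probability under $\sigma$ and some $\tau$.

Consider the public layered game whose states are the feasible histories, in
which Player~1 has no choices and $\sigma$ is built into the transitions. Its
lower value is at least $v-3/L$, and all beliefs in it are point masses. By
Lemma~\ref{l:complete}, a winning strategy of Prover assigns a promise
$W(\omega)$ to each feasible $\omega$, such that:
\begin{enumerate}
\item[(i)] $W\ge v-5/L$ at the empty history.
\item[(ii)] $\E[W(\omega d_t)\mid\omega,b]\ge W(\omega)-\xi_{t+1}$ for all
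$b$, when $\omega$ leads up to round $t$.
\item[(iii)] $\liminf W\le y_*$ along every infinite feasible history.
\end{enumerate}
Property~(iii) holds because infinitely many positions are covered and
$\limsup_t\mu_t\le y_*$.

\emph{Representatives.} For each $h\in C^*$ we define a set $\mathcal E(h)$ of
pairs $(\omega,F)$, where $\omega$ is feasible and agrees with $h$, and
$F\subseteq Y$. Let $R(h)$ be the set of levels in $Y$ that belong to none of
these sets $F$. We call these levels \emph{cleared} at $h$. For the empty $h$,
the only pair consists of the empty history and $F=\emptyset$. To define
$\mathcal E(hc)$, take each $(\omega,F)\in\mathcal E(h)$ and each feasible
extension $\omega d$ that gives Player~1 the signal $c$. Form the candidate
$(\omega d,F')$, where
\begin{equation}\label{e:flag}
F'=\{y\in F\cup R(h):W(\omega)>y+1/L\}.
\end{equation}
Among candidates with the same current state and the same $F'$, keep one with
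the largest $W$.

We claim that along every infinite sequence of signals of Player~1, the level
$y_*$ is cleared infinitely often. Suppose it is never cleared from round $n$
on. Then every later round has a pair with $y_*\in F$. By~\eqref{e:flag}, all
ancestors of such a pair back to round $n$ have $y_*\in F$ and $W>y_*+1/L$.
K\"onig's lemma now gives an infinite feasible history contradicting~(iii).

\emph{The strategy.} The \emph{label} of $h$ consists of $t$, $z_t$, and the
partial map sending $(k,F)$ to $W(\omega)$, where $(\omega,F)\in\mathcal E(h)$
has current state $k$. The label determines $y_t$ and $R(h)$. Consider the
following game on labels, starting at the label of the empty history. Prover
chooses any $h$ with the current label, Refuter chooses $c\in C$, and play
moves to the label of $hc$. Prover wins if $y_*$ is cleared infinitely often.

By the claim, Prover wins by always choosing the actual sequence of Refuter's
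moves. The winning condition depends only on which pairs $(y_t,R)$ occur
infinitely often. So by Theorem~\ref{t:det} he has a winning strategy with
$O_L(1)$ memory states. Player~1 simulates it. When it chooses $h$ he plays
$\sigma(h)$, and he treats his next signal as Refuter's move. Round $t$ has at
most $Lt(Lt^2+2)^{K2^{L+1}}$ labels, which gives the space bound.

\emph{The payoff.} Fix $\tau$. Let $F_1=\emptyset$, let $w_t$ be the value of
the current label at $(k_t,F_t)$, and let
$F_{t+1}=\{y\in F_t\cup R_t:w_t>y+1/L\}$, where $R_t$ is the current set of
cleared levels. Suppose $w_t$ is defined and Prover chooses $h$. Then
$w_t=W(\omega)$ for a pair $(\omega,F_t)\in\mathcal E(h)$ with current state
$k_t$. Given the past and $b_t$, the signal $d_t$ has the same distribution as
it has after $\omega$ under $\sigma$ and $b_t$. So almost surely
$(\omega d_t,F_{t+1})$ is a candidate for $\mathcal E(hc_t)$. Hence $w_{t+1}$
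is defined and is at least $W(\omega d_t)$. By~(ii), $w_t$ converges almost
surely to some $w_\infty$ with $\E[w_\infty]\ge w_1-1/L$.

If $y_*$ is cleared in rounds $t<t'$, then $y_*\in R_t$ and
$y_*\notin F_{t'}$. So $w_i\le y_*+1/L$ for some $t\le i<t'$. As $y_*$ is
cleared infinitely often, $w_\infty\le y_*+1/L$. By~(i) we get
$\E[y_*]\ge v-7/L$, and the payoff in $G$ is at least $v-9/L$.
\end{proof}

\section{Logarithmic space is necessary}

\subsection{Small memory cannot detect a weak bias}

Let $X_1,\dots,X_n$ be independent and uniform in $\{\pm1\}^k$, with
coordinates $X_i^j$. A \emph{summary of size $N$} is a sequence of random
variables $M_0,\dots,M_n$, each taking at most $N$ values, such that $M_0$ is
independent of the $X_i$, and $M_i$ is a function of $i$, $M_{i-1}$, $X_i$ and
fresh randomness. For $|\beta|\le1$ put
\[
\Lambda^j_{s,t}=\prod_{s<i\le t}(1+\beta X^j_i).
\]
If coin $j$ is given mean $\beta$, the distribution of $M_n$ is multiplied by
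the density $\E[\Lambda^j_{0,n}\mid M_n]$.

\begin{lemma}\label{l:coin}
For all $\kappa\ge1$ and $\gamma>0$ there are $c_0>0$ and $n_0$ such that the
following holds. If $k\ge1$, $n\ge n_0$ and $n\beta^2\le\kappa$, then every
summary of size $N\le n^{c_0k}$ satisfies
\[
\frac1k\sum_{j=1}^k\E\,\bigl|\E[\Lambda^j_{0,n}\mid M_n]-1\bigr|\le\gamma .
\]
\end{lemma}

\begin{proof}
Let $\Phi_t=\E[\Lambda^j_{0,t}\mid M_t]$ and $V_t=\E[\Phi_t^2]$, suppressing
$j$. Then $V_0=1$ and $\E|\Phi_n-1|\le\sqrt{V_n-1}$. So it suffices to make the
average of $V_n-1$ over $j$ at most $\gamma^2$. By Jensen's inequality,
$V_t\le(1+\beta^2)^n\le e^\kappa$ and
$\E[\Phi_t^4]\le(1+7\beta^2)^n\le e^{7\kappa}$.

\emph{Growth over one block.} For $s<t$ let
$U=\E[\Lambda^j_{s,t}-1\mid M_s,M_t]$. Given $M_s$, the variable
$\Lambda^j_{0,s}$ is independent of $(\Lambda^j_{s,t},M_t)$. Hence
$\E[\Lambda^j_{0,t}\mid M_s,M_t]=\Phi_s(1+U)$. Since $\E[U\mid M_s]=0$,
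Jensen's inequality gives
\begin{equation}\label{e:grow}
V_t-V_s\le\E[\Phi_s^2U^2],\qquad \E[U^2\mid M_s]\le(1+\beta^2)^{t-s}-1 .
\end{equation}
In particular, a single step increases $V$ by at most $e^\kappa\beta^2$.

Let $R\ge2$ be an integer to be chosen later. Suppose $\ell=t-s$ is a multiple
of $R$ with $\ell\le\sqrt n$. For $n$ large we have $\ell\beta^2\le1/R$, and so
$\E[U^2\mid M_s]\le2\ell\beta^2$. Put $\rho_j=\E[U^2]/(\ell\beta^2)$, where we
may assume $\beta\neq0$. Then~\eqref{e:grow} and the Cauchy--Schwarz inequality
give
\begin{equation}\label{e:block}
V_t-V_s\le\bigl(e^{7\kappa}\cdot2\ell\beta^2\,\E[U^2]\bigr)^{1/2}
\le e^{4\kappa}\ell\beta^2\sqrt{\rho_j}.
\end{equation}

\emph{Growth costs information.} Let $s'=t-\ell/R$ and
$S^j=\sum_{s<i\le s'}X^j_i$. Distinct monomials in the $X^j_i$ are orthonormal,
so
\[
\E\bigl[(\Lambda^j_{s,t}-1-\beta S^j)^2\bigr]
=(1+\beta^2)^\ell-1-(\ell-\ell/R)\beta^2\le2\ell\beta^2/R .
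\]
Let $I_j$ be the mutual information, in nats, between $(X^j_i)_{s<i\le s'}$ and
$(M_s,M_t)$. Lemma~\ref{l:info} gives
$\E\bigl[\E[S^j\mid M_s,M_t]^2\bigr]\le2\ell I_j$. Therefore
$\rho_j\le4I_j+4/R$.

Write $X'=(X_i)_{s<i\le s'}$. The $k$ coins in $X'$ are independent of each
other and of $M_s$. Also, given $M_{s'}$, the state $M_t$ is independent of
$(M_s,X')$. So
$\sum_jI_j\le I(X';M_t\mid M_s)\le H(M_t\mid M_s)-H(M_t\mid M_{s'})$, and
\begin{equation}\label{e:rho}
\frac1k\sum_j\rho_j\le\frac4k\,g(t,\ell)+\frac4R,\qquad
g(t,\ell):=H(M_t\mid M_{t-\ell})-H(M_t\mid M_{t-\ell/R}).
\end{equation}

\emph{Choosing a scale.} Let $J=\lfloor\ln n/(2\ln R)\rfloor$ and
$c_0=1/(4R\ln R)$. For $n$ large we have $(\ln N)/J\le k/R$. For each
$t\in[\sqrt n,n]$, the sum $\sum_{i=1}^Jg(t,R^i)$ telescopes to at most
$\ln N$. Hence some $\ell=R^i$ has $\sum_tg(t,\ell)\le nk/R$. Some residue
class of $t$ modulo $\ell$ then contributes at most $(n/\ell)k/R$ to this sum.

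The blocks $(t-\ell,t]$ for $t$ in this class are disjoint, number at most
$n/\ell$, and miss at most $2\sqrt n$ steps. Sum~\eqref{e:block} over these
blocks and average over $j$. By~\eqref{e:rho} and the Cauchy--Schwarz
inequality, the average of $V_n-1$ is at most
\[
2\kappa e^\kappa/\sqrt n+\kappa e^{4\kappa}\sqrt{8/R}.
\]
This is at most $\gamma^2$ if we choose first $R$ and then $n_0$ large enough.
\end{proof}

\subsection{Public signals}

\paragraph{The game $G_k$.}
In round~1, Nature secretly draws $j\in\{1,\dots,k\}$ and $\theta\in\{\pm1\}$
uniformly and turns a hidden flag on. In each later round, until he stops,
Player~2 chooses one of the following actions.
\begin{itemize}
\item \textsc{fade}: the flag is secretly turned off with probability
$\frac12$.
\item \textsc{toss} $i$: a sign is announced. It is $\theta$ if $i=j$ and the
flag is on, and otherwise it is uniform. The flag is then turned on.
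\item \textsc{stop}: $j$ is announced.
\end{itemize}
Player~1's actions have no effect during this phase. In the round after
\textsc{stop} the players make guesses $a,b\in\{\pm1\}$, and the game is
absorbed with reward $\frac12(1+\mathbf 1_{a=\theta}-\mathbf 1_{b=\theta})$.
All earlier rewards are $\frac12$. Actions and rewards are public. There are
$1+4k+2+3$ states.

Player~1 guarantees $\frac12$ by guessing the sign that is more likely given
the public history. Player~2 guarantees $\frac12$ by never stopping. So the
value is $\frac12$. Note that guessing at random already guarantees $\frac14$.

\begin{proof}[Proof of Theorem~\ref{t:public}]
Choose a positive integer $\kappa$ with $e^{-\kappa/2}\le\gamma$. Take $c_0$
from Lemma~\ref{l:coin} and put $c=c_0/3$. Given $T$, let $m$ be the largest
integer for which $n=\kappa4^m$ satisfies $nk(m+1)+3\le T$. For $T$ large we
have $n\ge\sqrt T$.

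Player~2 makes $n$ sweeps through the $k$ coins, playing \textsc{fade} $m$
times before each toss. Given $(j,\theta)$ the announced signs are independent.
Those of coin $j$ have mean $\theta2^{-m}$, and the others are uniform. He then
stops and guesses the majority sign of coin $j$. By Hoeffding's inequality he
errs with probability at most $e^{-\kappa/2}\le\gamma$.

Modify Player~1's strategy so that it enters a sink state instead of exceeding
space $ck\log T$. This changes the payoff by at most $\delta$. His memory
states between sweeps now take at most $T^{ck}+2\le n^{c_0k}$ values, and they
are updated as in a summary. His guess depends only on $M_n$, $j$ and fresh
randomness. By Lemma~\ref{l:coin} with $\beta=\pm2^{-m}$, it is correct with
probability at most $\frac12+\gamma$. So the payoff of the modified strategy is
at most $\frac12\bigl(1+\frac12+\gamma-(1-\gamma)\bigr)=\frac14+\gamma$.
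\end{proof}

\subsection{A fully informed player}

In the next game Player~1 knows the state, but he must keep track of what
Player~2 believes about it.

\begin{proof}[Proof of Theorem~\ref{t:informed}]
Nature draws $\theta\in\{0,1\}$ with $\Pr[\theta=1]=\frac14$ and turns on three
flags. Player~2 sees neither $\theta$, nor the flags, nor Player~1's actions.
The action \textsc{fade} turns each flag off independently with probability
$\frac12$. On \textsc{toss}, if the second and third flags are both on, the
game is publicly absorbed with reward $1$. We call this a \emph{penalty}.
Otherwise a sign is announced and all flags are turned on. The sign is $+1$ if
$\theta=1$ and the first flag was on, and otherwise it is uniform. After
\textsc{stop} the players choose $a,b\in\{\pm1\}$, and the game is absorbed
with reward $\frac12-\frac14bo$. Here $o=1$ if $\theta=1$, and $o=a$ if
$\theta=0$. All rewards before absorption are $\frac12$.

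\emph{The value.} Player~2 guarantees $\frac12$ by fading forever. Let $p$ be
his posterior probability of $\theta=1$, frozen at a stop or penalty. This is a
bounded martingale; call its limit $p_\infty$. A toss after $m$ fades, with
$\beta=2^{-m}$, causes a penalty with probability $\beta^2$. Otherwise it moves
$p$ by $p(1-p)\beta/(1\pm p\beta)\le\beta$. Hence
$\E[(p_\infty-\frac14)^2]\le\Pr[\text{penalty}]$.

After a stop, let Player~1 choose $a$ with mean $-\min\{1,p/(1-p)\}$. Given
Player~2's history, $o$ then has mean $\max\{0,2p-1\}\le2(p-\frac14)^2$. So the
payoff is at least
\[
\tfrac12+\tfrac12\Pr[\text{penalty}]-\tfrac12\E[(p_\infty-\tfrac14)^2]
\ge\tfrac12 .
\]

\emph{Small space.} Let $\kappa$ be a small negative power of $4$. Take $c_0$
from Lemma~\ref{l:coin} with parameters $1$ and $\gamma=\kappa^2$. Choose $c$,
$m$ and $n=\kappa4^m$, and modify Player~1's strategy, as in the previous proof
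with $k=1$. Player~2 makes $n$ tosses with $m$ fades before each, and stops.
The probability of a penalty is at most $\kappa$. We condition on there being
none, which affects neither $\theta$ nor the signs.

Let $\beta=2^{-m}$ and $\Lambda=\Lambda^1_{0,n}$, and write $\E_0$ for
expectation given $\theta=0$. Player~2 chooses $b$ with mean $\chi$, where
$\chi$ is $16(\Lambda-1)$ clipped to $[-1,1]$. Then
\[
\E[bo]=\tfrac14\E_0[\Lambda\chi]+\tfrac34\E_0[\chi a].
\]
For $i\le4$ we have $\E_0[\Lambda^i]=1+\binom i2\kappa+O(\kappa^2)$, and so
$\E_0[(\Lambda-1)^4]=O(\kappa^2)$. Clipping moves a real $x$ by at most
$|x|^3$. Hence replacing $\chi$ by $16(\Lambda-1)$ changes $\E[bo]$ by
$O(\kappa^{3/2})$.

Next, $\E_0[\Lambda(\Lambda-1)]\ge\kappa$. Given $\theta=0$, the signs are
uniform and the flags are fresh randomness at each toss, so Player~1's memory
states form a summary. Lemma~\ref{l:coin} gives
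$|\E_0[(\Lambda-1)a]|\le\kappa^2$. Thus
$\E[bo]\ge4\kappa-O(\kappa^{3/2})\ge3\kappa$ for $\kappa$ small. The payoff of
the modified strategy is at most
$\frac12+\frac\kappa2-\frac34\kappa(1-\kappa)\le\frac12-\frac\kappa5$. Take
$\eps_0=\kappa/5$.
\end{proof}

\section{No sublinear space strategy exists for private signals}

\subsection{Simulating stacks in a finite game}

Let $0<\eta<\frac12$. A \emph{stack game} $H$ has finitely many control states
and finitely many stacks, initially empty, over a finite alphabet $\Gamma$.
Each control state has a reward in $[\eta,1-\eta]$ and is of one of three
kinds.
\begin{itemize}
\item In a \emph{move state}, the actions of the players determine the next
control state.
\item A \emph{push state} pushes a given symbol on a given stack and has a
given successor.
\item A \emph{pop state} pops a given stack. Its successor depends on the
symbol found, or on the stack being empty.
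\end{itemize}
Each step is one round, and both players see everything. We turn $H$ into a
finite game $\hat H$.

\paragraph{Keys and receipts.}
Let $\FF$ be a finite field of characteristic $2$ with
$|\FF|\ge\max\{3|\Gamma|,3/\eta\}$. A \emph{key} is a pair
$(\alpha,\beta)\in\FF^2$. The \emph{tag} of $u\in\FF^3$ under this key is
\[
\beta+u_1\alpha+u_2\alpha^2+u_3\alpha^3 .
\]
A \emph{handle} is either $\bot$ or a key together with an owner in $\{1,2\}$.
There are $|\Gamma|(1+2|\FF|^2)\le|\FF|^3$ pairs of a symbol and a handle. Fix
an injective encoding of them in $\FF^3$.

\paragraph{The finite game.}
The game $\hat H$ has two absorbing states, with rewards $0$ and $1$. Every
other state consists of a control state of $H$, which gives the reward, a
handle for each stack, initially $\bot$, and a \emph{pad} in $\FF^4$ for each
player. An action is an action of $H$ together with an \emph{announcement} in
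$\FF^4$. After each round, the actions, the reward and the new control state
are made public. The pads are then redrawn uniformly, and each player is
privately told his own. Move states work as in $H$. The stack operations work
as follows.
\begin{itemize}
\item \emph{Push.} Let $u$ encode the symbol and the current handle of the
stack. Draw a fresh uniform key, and let $g$ be the tag of $u$ under it. The
new owner is Player~1 if the current handle is $\bot$, and otherwise the
opponent of the current owner. He is privately told the \emph{receipt}
$(u,g)$. The new key and owner become the handle.
\item \emph{Pop.} If the handle is $\bot$, the stack is treated as empty.
Otherwise the owner's \emph{report} $(u',g')$ is his announcement minus his
pad. It is accepted if $u'$ is a valid encoding and $g'$ is its tag under the
key in the handle. In that case the symbol and the new handle are decoded from
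$u'$. If the report is rejected, the game is absorbed, with reward $0$ if the
owner is Player~1 and reward $1$ if he is Player~2.
\end{itemize}
Thus ownership alternates along each stack. The key of an entry appears only in
receipts for entries directly above it, and these go to the other player.

A report is \emph{false} if it differs from the receipt of the entry being
popped. The \emph{faithful} version of a strategy of $H$ follows that strategy
and keeps a copy of the stacks, with the player's receipts attached to the
entries he owns. It reports truthfully, and it announces $0$ when no report is
due. If its signals ever become inconsistent with truthful play, it erases its
memory and repeats a fixed action.

\begin{lemma}\label{l:sim}
Suppose one player is faithful. Conditioned on the other player making a false
report, his first false report is rejected with probability at least $1-\eta$.
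Consequently, for both players and both evaluations, the faithful version of a
strategy guarantees in $\hat H$ whatever the strategy guarantees in $H$.
\end{lemma}

\begin{proof}
Let Player~$i$ be the one who need not be faithful. In the \emph{ideal run},
his reports are ignored and the true receipts are used instead. It agrees with
the real run up to and including his first false report.

We change variables in the ideal run. Describe the key of each entry owned by
Player~$i$ by $(\alpha,g)$ rather than $(\alpha,\beta)$. Describe each pad that
his opponent uses for a report by the resulting announcement. Each change
shifts a fresh uniform variable by a quantity that does not depend on it. So
all the variables remain independent and uniform. Player~$i$'s signals are
determined by:
\begin{quote}
the play of $H$; his own actions, pads and tags; and his opponent's keys and
announcements.
\end{quote}
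The faithful player's moves in $H$ depend only on the play of $H$. Hence the
components $\alpha$ of Player~$i$'s keys are independent of everything that
Player~$i$ sees and does in the ideal run.

A false report $(u',g')\ne(u,g)$ is accepted only if
$g'-g=\sum_{l=1}^3(u'_l-u_l)\alpha^l$. This is a non-trivial equation of degree
at most $3$ in $\alpha$. It holds with probability at most $3/|\FF|\le\eta$.

For the consequence, let $i=2$; the other case is symmetric. Player~2 could
generate the additional variables above by himself. So the ideal run gives a
play of $H$ between Player~1's strategy and some strategy of Player~2. If there
is no false report, the real and ideal payoffs are equal. Conditioned on there
being one, the real payoff has expectation at least $1-\eta$, while the ideal
payoff is at most $1-\eta$.
\end{proof}

\subsection{Proof of the space bounds}

\begin{proof}[Proof of Theorem~\ref{t:private}]
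Take a machine witnessing that $s$ is constructible. Let $H$ simulate it with
two stacks per tape, using a bounded number of rounds per step. Before each
step, Player~2 may call an \emph{audit}. In that case all stacks are popped
until they are empty, and the game then idles forever. Player~1 has no choices
in $H$, and all rewards are $\frac12$. Build $\hat H$ with $\eta/2$ in place of
$\eta$.

By Lemma~\ref{l:sim}, the faithful strategies of both players guarantee
$\frac12$. So $\hat H$ has value $\frac12$, and Player~1's faithful strategy is
optimal. It is pure, and it stores $O(1)$ bits for each of the $O(s(T))$ stack
entries. This proves the first part.

For the second part, let Player~2 be faithful and call an audit at the first
opportunity in or after round $T$. Consider the ideal run for $i=1$, in which
the play of $H$ is deterministic. At the start of round $T$ the stacks hold
$\Theta(s(T))$ entries, and Player~1 owns at least half of them. Let $n$ be the
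number he owns. For a suitable $c>0$ we have $n\ge c\,s(T)$ for all large $T$.
Each of these entries is popped in round $T$ or later.

Use the variables from the proof of Lemma~\ref{l:sim}. Fix all of them, and all
of Player~1's random choices, except for the tags of these $n$ entries. The
tags are uniform in $\FF^n$. Player~1's reports from round $T$ on are now a
function of $m_T$. So there are at most $2^n$ tag vectors for which
$m_T<2^{c\,s(T)}$ and all reports are true. It follows that
\[
\Pr[\text{no false report}]\le\delta+2^n/|\FF|^n\le\delta+2^{-n}.
\]
By Lemma~\ref{l:sim}, the payoff is at most $\delta+2^{-n}+\eta/2$. This is at
most $\delta+\eta$ for large $T$.
\end{proof}

\subsection{No computable strategy is near-optimal}

We say that a probabilistic Turing machine \emph{implements} a strategy if it
reads the signals, tosses fair coins, and in each round outputs an action with
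probability~$1$. Its time and space are unrestricted.

\begin{proof}[Proof of Theorem~\ref{t:tm}]
Let $\phi_1,\phi_2,\dots$ enumerate the partial computable functions. Call a
bit sequence $x$ \emph{diagonal} if $x_e\ne\phi_e(e)$ whenever $\phi_e(e)$ is
defined. Diagonal sequences exist, and none is computable.

Let $H$ simulate the following machine. In stage $n$ it asks Player~1 for a bit
$x_n$, and then runs $\phi_e(e)$ for $n$ steps for each $e\le n$. The reward is
$1-\eta$ until it finds that $\phi_e(e)=x_e$ for some $e$, and it is $\eta$
from then on. Player~1 guarantees $1-\eta$ in $H$ by playing a diagonal
sequence, and no reward is larger. By Lemma~\ref{l:sim}, the game $\hat H$ has
value $1-\eta$ and Player~1 has an optimal strategy.

Now let a machine play against the faithful Player~2. The whole run can be
simulated by a Turing machine from a sequence of fair coins. Let $Q$ be the
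event that there is no false report and that the machine supplies a diagonal
sequence. We show $\Pr[Q]=0$ by the classical majority argument
(cf.~\cite{JS}).

Suppose $\Pr[Q]>0$. By the Lebesgue density theorem we can fix finitely many
coins so that $Q$ has conditional probability above $\frac23$. For each $e$,
some bit is then supplied as $x_e$ with probability above $\frac13$. We can
find such a bit by enumerating finite runs. A bit equal to $\phi_e(e)$ is
supplied with probability below $\frac13$. So this procedure computes a
diagonal sequence, a contradiction.

Thus, almost surely, a run without false reports has payoff $\eta$. Conditioned
on a false report, the expected payoff is at most $\eta$ by
Lemma~\ref{l:sim}.
\end{proof}

\appendix
\section{Determinacy and probabilistic inequalities}

\begin{theorem}[Gurevich--Harrington; Emerson--Jutla; Mostowski;
see~\cite{Zie}]\label{t:det}
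Consider a turn-based game of perfect information on a countable graph whose
vertices have finitely many colours. Suppose the winner of a play depends only
on the set of colours seen infinitely often. Then from each vertex one player
has a winning strategy whose number of memory states is bounded in terms of the
number of colours. For parity conditions, including B\"uchi and co-B\"uchi
conditions, the winner has a positional winning strategy.
\end{theorem}

The following three facts are standard.

\begin{lemma}\label{l:tail}
Let $N_t$ be a sum of $t$ indicator variables. Let $P_t$ be the sum of their
conditional expectations, each given the past, and suppose $P_t\le n$ always.
Then for $L\ge1$ we have $\Pr[\sup_t|N_t-P_t|>n/L]\le2e^{-n/(4L^2)}$.
\end{lemma}
\begin{proof}
For $|\lambda|\le1$ we have $e^\lambda-1-\lambda\le\lambda^2$. So
$\exp(\lambda(N_t-P_t)-\lambda^2P_t)$ is a non-negative supermartingale. Apply
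the maximal inequality with $\lambda=\pm1/(2L)$.
\end{proof}

\begin{lemma}\label{l:fatou}
For a filtration $(\mathcal F_t)$ and random variables $\mu_t\in[0,1]$, almost
surely
\[
\E[\liminf_t\mu_t\mid\mathcal F_\infty]\le\liminf_t\E[\mu_t\mid\mathcal F_t]
\le\limsup_t\E[\mu_t\mid\mathcal F_t]\le\E[\limsup_t\mu_t\mid\mathcal F_\infty].
\]
\end{lemma}
\begin{proof}
Apply L\'evy's upward theorem to $\inf_{i\ge n}\mu_i$ and $\sup_{i\ge n}\mu_i$,
and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:info}
Let $X$ consist of at most $\ell$ independent uniform signs with sum $S$, and
let $M$ be a random variable with finitely many values. Then
$\E\bigl[\E[S\mid M]^2\bigr]\le2\ell\,I(X;M)$.
\end{lemma}
\begin{proof}
Let $D_m$ be the divergence of the distribution of $X$ given $M=m$ from the
uniform distribution. The variational formula for divergence gives, for every
$\lambda$,
\[
\lambda\E[S\mid M=m]\le D_m+\ln\E[e^{\lambda S}]\le D_m+\lambda^2\ell/2 .
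\]
Take $\lambda=\E[S\mid M=m]/\ell$ and average over $m$.
\end{proof}

\end{document}
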